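# Which concave utilities admit optimal strategies in discrete time?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rásonyi and Stettner proved that, in an arbitrage-free discrete-time market, a concave utility on $\mathbb R$ admits an optimal strategy under a one-sided asymptotic elasticity condition and an assumption on the Bellman functions. They asked for the minimal conditions on the utility. We determine these conditions, assuming only absence of arbitrage and finiteness of the value. If utility is evaluated by iterated conditional expectations, as in dynamic programming, existence holds in all markets exactly when the utility does not have two oblique asymptotes of different slopes. For the ordinary expectation and bounded endowments, it holds exactly when the utility is linear or satisfies the one-sided elasticity condition. For arbitrary endowments we find a third, strictly stronger, necessary and sufficient condition. The main tool is an upper semicontinuity theorem for concave functionals of predictable strategies that needs no integrable majorant.

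## 1. Setting and previous results

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t=0}^T,P)$ be a filtered probability space, with $\mathcal F_0$ containing the null sets. Without loss of generality $\mathcal F_T=\mathcal F$. Let $\mathcal F_{-1}$ be trivial, and let $S$ be an adapted $\mathbb R^d$-valued process.

A *strategy* is a sequence $\phi=(\phi_t)_{t=1}^T$ in which $\phi_t$ is $\mathbb R^d$-valued and $\mathcal F_{t-1}$-measurable. Put
$$G_t(\phi)=\sum_{s=1}^t\phi_s\cdot\Delta S_s,\qquad G=G_T .$$
Condition (NA) says that $G(\phi)\ge0$ a.s. implies $G(\phi)=0$ a.s. An *endowment* is any real random variable $e$, for example initial capital minus a liability. Write $X(\phi)=e+G(\phi)$.

Throughout, $U:\mathbb R\to\mathbb R$ is concave, nondecreasing and nonconstant, with $U(0)=0$. Its left derivative is $U'$, and $U^\pm$ are its positive and negative parts. The value of the problem is
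$$u(e)=\sup\{EU(X(\phi)):\ \text{the expectation exists in }[-\infty,\infty]\},$$
where $\sup\emptyset=-\infty$. The asymptotic elasticity conditions of Kramkov and Schachermayer [KS] and Schachermayer [S] are:

* **(A+)** $U$ is bounded above, or $\limsup_{x\to\infty}xU'(x)/U(x)<1$.
* **(A−)** $\liminf_{x\to-\infty}xU'(x)/U(x)>1$.

Rásonyi and Stettner [RS, Theorems 2.7 and 2.10] obtain an optimal strategy for bounded $e$ under (NA), one of (A+) and (A−), and their Assumption 2.1:

* **(B)** The functions $U_T=U$ and $U_t(x)=\operatorname{ess\,sup}_\xi E[U_{t+1}(x+\xi\cdot\Delta S_{t+1})\mid\mathcal F_t]$, where $\xi$ ranges over all $\mathcal F_t$-measurable vectors, are well defined and finite, and $EU_0(x)<\infty$ for all $x$.

In their Example 7.3 they ask for "the minimal conditions on $U$ which assure the existence of an optimal portfolio" under (NA) and (B).

The strongest related results that I know are the following.

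* Pennanen and Perkkiö [PP1] treat general concave objectives with an integrable upper bound. Perkkiö [P] relaxes that bound; see also [PP2]. For the present problem, [P] requires a martingale measure $Q\ll P$ that integrates $e$ and gives a finite dual objective at two different multiples of $dQ/dP$. It derives such a measure from finiteness of the value when (A+) holds, prices are bounded below and $S_0$ is bounded.
* Carassus and Rásonyi [CR] treat nonconcave utilities, and Carassus and Ferhoune [CF] treat multiple priors. Both use elasticity and integrability hypotheses.
* Bertsekas [Be] studies existence in a given one-period market. Černý and Ruf [ČR] obtain local (one-step) maximizers under Inada-type conditions, and show that elasticity governs their stochastic integrability.

One distinction matters for the question. Dynamic programming evaluates a strategy by *successive conditional* expectations. The resulting number can be finite although $EU(X(\phi))$ does not exist. Existence of this expectation for the candidate optimizer is used implicitly in [RS, Proposition 5.3], and is an explicit extra hypothesis in [CR, Theorem 2.11]. The two ways of evaluating utility lead to different minimal conditions, and we determine both.

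## 2. New results

Let $\mathcal L$ be the set of real random variables $Z$ for which the recursion
$$M_TZ=Z,\qquad M_{t-1}Z=E[M_tZ\mid\mathcal F_{t-1}]\quad(t=T,\dots,0)$$
can be carried out with $E[|M_tZ|\mid\mathcal F_{t-1}]<\infty$ a.s. at every step. The *iterated expectation* is $\mathcal EZ=M_{-1}Z$. The set $\mathcal L$ is a vector space containing $L^1$, and $\mathcal E$ is a monotone linear extension of $E$. If $\mathcal F_{T-1}$ is finite modulo null sets, then $\mathcal L=L^1$.

For $\mathcal V\in\{L^1,\mathcal L\}$ and a random variable $Z$ with values in $[-\infty,\infty)$, put
$$J_{\mathcal V}(Z)=\sup\{\mathcal EZ':Z'\in\mathcal V,\ Z'\le Z\}.$$
Thus $J_{L^1}(Z)$ equals $EZ$ if $EZ^-<\infty$, and $-\infty$ otherwise. Hence
$$u(e)=\sup_\phi J_{L^1}\big(U(X(\phi))\big)\ \le\ \bar u(e):=\sup_\phi J_{\mathcal L}\big(U(X(\phi))\big).$$

We say that $U$ has an *asymptote* of slope $a\in\mathbb R$ at $+\infty$ if $U(x)-ax$ has a finite limit there, and similarly at $-\infty$. Call $U$ a **wedge** if it has asymptotes of slope $a$ at $+\infty$ and $b$ at $-\infty$ with $0<a<b$. The utility in [RS, Example 7.3] is a wedge. We also need a new condition on losses:

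* **(A∗)** There are $K>1$ and $\ell_0>0$ such that $U'(x)\ge2U'(z)$ whenever $U(z)\le-\ell_0$ and $U(x)\le KU(z)$.

In words, marginal utility doubles whenever a large disutility is multiplied by $K$.

Call a market *elementary* if it satisfies (NA), $T\le2$, $d=1$, $\mathcal F_0$ is trivial and $S$ is bounded.

**Theorem A (iterated expectation).**

1. Suppose $U$ is not a wedge. In every market with (NA), and for every endowment $e$ with $\bar u(e)$ finite, $\bar u(e)$ is attained.
2. If $U$ is a wedge, there is an elementary one-period market satisfying (B) in which $\bar u(c)=u(c)$ is finite for all $c\in\mathbb R$ and is attained for at most one $c$.

**Theorem B (ordinary expectation).**

1. Suppose $U$ is linear, or satisfies (A+) or (A−). Assume (NA), and let $EU^-(\lambda e)<\infty$ for some $\lambda>1$; this holds if $e$ is bounded below. If $u(e)<\infty$, then $u(e)$ is attained.
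2. For every other $U$ there are an elementary market satisfying (B) and $c\in\mathbb R$ such that $u(c)$ is finite and not attained.

**Theorem C (ordinary expectation, arbitrary endowment).**

1. Suppose $U$ is linear, or satisfies (A+) or (A∗). In every market with (NA), and for every endowment $e$ with $u(e)$ finite, $u(e)$ is attained.
2. For every other $U$ there are an elementary market and an endowment $e$ such that $u(e)$ is finite and not attained.

Theorems A and B answer the question of [RS] in both of its readings. The existence parts use no Bellman functions, no dual hypothesis and no restriction on $S$ beyond (NA). They rest on the following result, which involves no market. We write $f(\phi)$ for $\omega\mapsto f(\omega,\phi(\omega))$.

**Theorem D (automatic semicontinuity).** Let $f:\Omega\times\mathbb R^{dT}\to[-\infty,\infty)$ be jointly measurable, and concave and upper semicontinuous in its second argument. Let $\mathcal V\in\{L^1,\mathcal L\}$, and suppose $v:=\sup_\phi J_{\mathcal V}(f(\phi))<\infty$. If strategies $\phi^n$ converge a.s. to a strategy $\phi$, then
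$$\limsup_nJ_{\mathcal V}(f(\phi^n))\le J_{\mathcal L}(f(\phi)).$$

To my knowledge, the three characterizations and Theorem D are new. They concern concave utilities under one prior, and make no claim about the nonconcave or multiple-prior settings.

### Remarks

**The market hypotheses.** Suppose (B) holds, $Z\in\mathcal L$ and $Z\le U(c+G(\phi))$. Backward induction with [RS, inequality (20)], which uses no elasticity, gives $M_tZ\le U_t(c+G_t(\phi))$. Hence $\bar u(c)\le EU_0(c)$, and both $u(e)$ and $\bar u(e)$ are finite for bounded $e$. So Theorem B(1) contains the existence theorems of [RS].

Finiteness does not imply (B). Take $T=1$, trivial $\mathcal F_0$, $U(x)=x$ for $x\le1$ and $U(x)=\sqrt x$ for $x\ge1$. If $\Delta S_1$ is symmetric with $E|\Delta S_1|^{1/2}=\infty$, then $u(c)=U(c)$, but the expectations in (B) are undefined for $\xi\ne0$.

For strictly increasing $U$, (NA) is necessary for a maximizer with finite value, since adding an arbitrage improves it.

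**Meaning of Theorem A.** By Lemma 1 below, the optimizer $\phi^*$ in Theorem A satisfies
$$E\big[U(X(\phi))-U(X(\phi^*))\big]\le0$$
for every $\phi$ for which this ordinary expectation exists.

**The three classes are strictly nested.** Condition (A∗) implies (A−). Indeed $U(x)\le KU(x/K)$, so for very negative $x$ we have $U'(x/K)\le U'(x)/2$, and therefore $|U(x)|\le(1-\frac1{2K})|x|U'(x)$. A wedge satisfies neither (A+) nor (A−). The following examples separate the conditions.

* Let $U(x)=2x$ for $x\le0$ and $U(x)=x+\log(1+x)$ for $x\ge0$. This falls under A(1) and B(2). Both limiting slopes are finite and positive, so Theorem A(1) needs neither half of the Inada condition.
* Let $U'=1$ on $(-1,\infty)$ and $U'=2^{(k+1)^2}$ on $(-2^{k+1},-2^k]$ for $k\ge0$. Then $|U(x)|\le\frac34|x|U'(x)$ for $x\le-1$, so (A−) holds. For $z=-2^k$ and $x=3z/2$ we have $U'(x)=U'(z)$, while $U(x)/U(z)\to\infty$. So $U$ falls under B(1) and C(2).
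* The utility $U(x)=x-(x^-)^p$, with $p>1$, satisfies (A∗) but not (A+).

### Cited tools

Besides textbook facts, we use the following.

* **(T1)** [DMW] Under (NA), for any real random variable $L$ there is $Q\sim P$ under which $S$ is a martingale and $L$ is integrable. (Apply the bounded-density theorem after an equivalent change of measure that makes $S$ and $L$ integrable.)
* **(T2)** [JS, Theorems 1 and 2] A finite-horizon martingale transform starting at $0$ is a martingale if its terminal value has integrable negative part.
* **(T3)** [K] An $L^1$-bounded sequence has a subsequence whose Cesàro means converge a.s. to a finite limit.
* **(T4)** [RW, Theorem 14.16] Let $F(\omega,\mu)$ take values in a Euclidean space, be $\mathcal G$-measurable in $\omega$ and be continuous in $\mu\in\mathbb R^m$. Let $C\subset\mathbb R^m$ be closed. The set where $F(\omega,\cdot)$ has a zero in $C$ belongs to $\mathcal G$, and on it such a zero can be chosen $\mathcal G$-measurably.

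Taking convex combinations of near-optimizers and comparing them with their midpoints are classical devices; see [KS] and [PP1].

## 3. Proof of Theorem D

**Lemma 1.** Let $\mathcal V\in\{L^1,\mathcal L\}$.

1. If $Z\in\mathcal V$ and $0\le Y<\infty$, then $J_{\mathcal V}(Z+Y)=\mathcal EZ+EY$.
2. $J_{\mathcal V}(Z)$ is finite if and only if $Z\in\mathcal V$, and then it equals $\mathcal EZ$.
3. Let $Z\in\mathcal V$, and let $\eta$ be bounded and $\mathcal F_t$-measurable with $\eta M_tZ\in L^1$. Then $\eta Z\in\mathcal V$ and $\mathcal E(\eta Z)=E[\eta M_tZ]$.

*Proof.* Monotonicity of $\mathcal E$ gives $J_{\mathcal V}=\mathcal E$ on $\mathcal V$. This proves (1) when $EY<\infty$. When $EY=\infty$, use the minorants $Z+\min(Y,k)$.

If $J_{\mathcal V}(Z)$ is finite, then $Z=Z'+Y$ with $Z'\in\mathcal V$ and $Y\ge0$. By (1), $Y\in L^1$, which proves (2).

For (3), backward induction gives $M_s(\eta Z)=\eta M_sZ$ for $s\ge t$. This variable is integrable at $s=t$, so the ordinary tower property applies from there on. If $Z\in L^1$, then clearly $\eta Z\in L^1$. ∎

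*Proof of Theorem D.* We may assume that the left side exceeds $-\infty$. Passing to a subsequence, we may assume that $Z^n=f(\phi^n)\in\mathcal V$ and that $\mathcal EZ^n$ converges to the left side. Put
$$M^n_t=M_tZ^n,\qquad H_t=\sup_n(M^n_t)^+ .$$

**Step 1. For $0\le t\le T$ we have $E[H_t\mid\mathcal F_{t-1}]<\infty$ a.s.**

Fix $t$ and let $p_n=(\phi^n_1,\dots,\phi^n_t)$, with $p_n=0$ if $t=0$. These vectors are $\mathcal F_{t-1}$-measurable. For integers $m\ge1$ and $k\ge2$, put $\bar p=\frac1m\sum_{j\le m}p_j$ and
$$A_{m,k}=\bigcap_n\Big\{\bar p\in\tfrac1kp_n+\big(1-\tfrac1k\big)\operatorname{conv}\{p_1,\dots,p_m\}\Big\}.$$
By (T4), $A_{m,k}\in\mathcal F_{t-1}$.

These sets cover $\Omega$ up to a null set. Indeed, fix $\omega$ for which $(p_n)$ is bounded. Choose $m$ such that every $p_n$ lies in the affine hull of $p_1,\dots,p_m$. The point $\bar p$ is in the relative interior of $\operatorname{conv}\{p_1,\dots,p_m\}$. So for large $k$, all the points $\bar p+(\bar p-p_n)/(k-1)$ lie in this convex hull. This says that $\omega\in A_{m,k}$.

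It therefore suffices to work on one set $A=A_{m,k}$. Put $\bar\phi=\frac1m\sum_{j\le m}\phi^j$ and $\bar Z=f(\bar\phi)$. Concavity, $v<\infty$ and Lemma 1(2) give $\bar Z\in\mathcal V$. By (T4), there are $\mathcal F_{t-1}$-measurable probability vectors $(\mu^n_j)_{j\le m}$ such that, on $A$, the first $t$ components of
$$\psi^n=\tfrac1k\phi^n+\big(1-\tfrac1k\big)\sum_{j\le m}\mu^n_j\phi^j$$
agree with those of $\bar\phi$. Set
$$R_n=\tfrac1kM^n_t+\big(1-\tfrac1k\big)\sum_{j\le m}\mu^n_jM^j_t-M_t\bar Z .$$

Fix $N\ge m$ and $r>0$. Let $\Gamma\in\mathcal F_t$ be the part of $A$ on which $|M^1_t|,\dots,|M^N_t|$ and $|M_t\bar Z|$ are at most $r$. For $n\le N$, let $C_n\in\mathcal F_t$ be the part of $\Gamma$ on which $\max_{i\le N}R_i$ is positive and is first attained at $i=n$.

Define $\chi=\psi^n$ on $C_n$ and $\chi=\bar\phi$ elsewhere. For $s\le t$ we have $\chi_s=\bar\phi_s$. For $s>t$, the variable $\chi_s$ is $\mathcal F_{s-1}$-measurable because $\mathcal F_t\subset\mathcal F_{s-1}$. So $\chi$ is a strategy. By concavity,
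$$f(\chi)\ge\bar Z+\sum_{n\le N}1_{C_n}\Big(\tfrac1kZ^n+\big(1-\tfrac1k\big)\sum_{j\le m}\mu^n_jZ^j-\bar Z\Big).$$
Applying Lemma 1(3) to each term gives
$$v\ge\mathcal E\bar Z+E\big[1_\Gamma\max_{n\le N}R_n^+\big].$$
Let $r\to\infty$ and then $N\to\infty$. We obtain $E[1_A\sup_nR_n^+]<\infty$. On $A$,
$$H_t\le k\Big(\sup_nR_n^++|M_t\bar Z|+\sum_{j\le m}|M^j_t|\Big).$$
Each term on the right has finite $\mathcal F_{t-1}$-conditional expectation on $A$. This completes Step 1.

**Step 2. Passage to the limit.**

Put $Y_t=\limsup_nM^n_t$ for $-1\le t\le T$. By Step 1 and the conditional Fatou lemma applied to $H_t-M^n_t\ge0$,
$$Y_{t-1}\le E[Y_t\mid\mathcal F_{t-1}],\qquad E[Y_t^+\mid\mathcal F_{t-1}]<\infty\qquad(0\le t\le T).$$
The number $Y_{-1}=\lim_n\mathcal EZ^n$ is finite. Forward induction shows that $E[|Y_t|\mid\mathcal F_{t-1}]<\infty$, and hence that $Y_t$ is finite, for every $t\ge0$. Therefore
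$$Z'=Y_{-1}+\sum_{t=0}^T\big(Y_t-E[Y_t\mid\mathcal F_{t-1}]\big)$$
belongs to $\mathcal L$, with $M_tZ'$ given by the partial sums. In particular $\mathcal EZ'=Y_{-1}$. Finally, $Z'\le Y_T\le f(\phi)$, the last inequality by upper semicontinuity. Thus $J_{\mathcal L}(f(\phi))\ge Y_{-1}$. ∎

## 4. Compactness and an existence criterion

The next lemma is of a standard type; compare [PP1].

**Lemma 2.** Assume (NA). Suppose that $\inf_nG(\phi^n)>-\infty$ a.s., or that $\sup_nG(\phi^n)<\infty$ a.s. Then there are strategies $\psi^n,\psi$ with $\psi^n\to\psi$ a.s. and $G(\psi^n)\in\operatorname{conv}\{G(\phi^k):k\ge n\}$.

*Proof.* A change of sign reduces the second case to the first. Let $L=\inf_nG(\phi^n)$ and take $Q$ from (T1). By (T2), $G_t(\phi^n)\ge L_t:=E_Q[L\mid\mathcal F_t]$.

Let $\nu_t$ be the regular conditional $Q$-law of $\Delta S_t$ given $\mathcal F_{t-1}$. The a.s. finite seminorm $\|\xi\|_t=\int|\xi\cdot y|\,\nu_t(dy)$ has the same kernel as the $\mathcal F_{t-1}$-measurable matrix
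$$\Sigma_t=\int\frac{yy^\top}{1+|y|^2}\,\nu_t(dy).$$
Replace $\phi^n_t$ by its orthogonal projection onto the range of $\Sigma_t$. This preserves predictability and gains, and $\|\cdot\|_t$ is a norm on that range.

Suppose that $\sup_n|\phi^n_s|<\infty$ a.s. for all $s<t$. Then $R=\sup_nG_{t-1}(\phi^n)$ is finite and $\mathcal F_{t-1}$-measurable, and $\phi^n_t\cdot\Delta S_t\ge L_t-R$. Since $\nu_t$ has mean zero,
$$\|\phi^n_t\|_t=2E_Q[(\phi^n_t\cdot\Delta S_t)^-\mid\mathcal F_{t-1}]\le2E_Q[|L_t|\mid\mathcal F_{t-1}]+2|R| .$$
Equivalence of norms, applied for each $\omega$, gives $\sup_n|\phi^n_t|<\infty$ a.s.

By induction, $\rho=1+\sup_n|\phi^n|$ is a.s. finite. The sequence $\phi^n/\rho$ is bounded in $L^2$. Weak compactness and Mazur's lemma give convex combinations of its tails that converge in $L^2$, and a subsequence of these converges a.s. Multiply them by $\rho$. The resulting limit is predictable. ∎

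**Proposition 3.** Assume (NA) and let $u(e)$ be finite. Then $u(e)$ is attained if and only if some maximizing sequence satisfies $\sup_nEU^-(X(\phi^n))<\infty$.

*Proof.* For necessity, take a constant sequence.

For sufficiency, note that $x^-\le C(1+U^-(x))$ for some $C$, because $U$ lies below a line of positive slope. So $X(\phi^n)^-$ is bounded in $L^1$. By (T3), after replacing $(\phi^n)$ by the Cesàro means of a subsequence, $\inf_nX(\phi^n)>-\infty$ a.s.

Take $\psi^n\to\psi$ from Lemma 2. Since $U$ is concave and $U^-$ is convex, $(\psi^n)$ is still maximizing and $EU^-(X(\psi^n))$ is still bounded. Fatou's lemma gives $EU^-(X(\psi))<\infty$. As $u(e)<\infty$, it follows that $U(X(\psi))\in L^1$. Theorem D with $\mathcal V=L^1$ now gives
$$u(e)\le J_{\mathcal L}\big(U(X(\psi))\big)=EU(X(\psi)).\qquad∎$$

## 5. The concavity gap

Put
$$D(x,z)=U\Big(\frac{x+z}2\Big)-\frac{U(x)+U(z)}2\ \ge0 .$$
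Suppose that $v=\sup_\phi J_{\mathcal V}(U(X(\phi)))$ is finite and that $U(X(\phi)),U(X(\psi))\in\mathcal V$. Lemma 1(1), applied to the strategy $(\phi+\psi)/2$, gives
$$ED\big(X(\phi),X(\psi)\big)\le v-\tfrac12\mathcal EU(X(\phi))-\tfrac12\mathcal EU(X(\psi)).\tag{1}$$
The left side is an ordinary expectation even when $\mathcal V=\mathcal L$.

**Lemma 4.**

1. $D(x,z)$ does not decrease when the interval with endpoints $x,z$ is enlarged.
2. For $\theta\in[0,1]$, we have $0\le U(\theta x+(1-\theta)z)-\theta U(x)-(1-\theta)U(z)\le2D(x,z)$.
3. If $U$ has no asymptote at $+\infty$, then $D(x,z)\to\infty$ as $x\to+\infty$, for every $z$. The same holds at $-\infty$.

*Proof.* (1) The function $D$ is locally Lipschitz. For $x<z$, its derivative in $z$ is a.e. equal to $\frac12\big(U'(\frac{x+z}2)-U'(z)\big)\ge0$. Similarly, its derivative in $x$ is nonpositive.

(2) The middle expression is a nonnegative concave function $h(\theta)$. So $h(\theta)\le h(\theta)+h(1-\theta)\le2h(\frac12)$.

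(3) Suppose the conclusion fails for some $z$. For $s>0$ put $g(s)=U(z\pm s)-U(z)$, with the sign of the end in question. By (1), $g(s)-g(2s)/2\le C$ for all $s>0$ and some $C$. The ratio $g(s)/s$ decreases to some $a\ge-\infty$. Sum the inequality
$$\frac{g(s)}s-\frac{g(2s)}{2s}\le\frac Cs$$
over $s,2s,4s,\dots$. This shows that $a$ is finite and that $0\le g(s)-as\le2C$. A bounded concave function on a half-line has a finite limit at infinity. So $U$ has an asymptote at that end. ∎

**Lemma 5.** In each case below there is a constant $C$ such that the inequality holds for all $x,z\in\mathbb R$.

1. Under (A+): $\ U^+(x)\le C\big(1+D(x,z)+U^+(z)\big)$.
2. Under (A−), for fixed $\lambda>1$: $\ U^-(x)\le C\big(1+D(x,z)+U^-(\lambda z)\big)$.
3. Under (A∗): $\ U^-(x)\le C\big(1+D(x,z)+U^-(z)\big)$.

*Proof.* (1) We may assume $U$ is unbounded above. There are $\gamma\in(0,1)$ and $x_0>0$ such that $U(x)/x^\gamma$ is nonincreasing on $[x_0,\infty)$. For $x\ge\max(2x_0,z^+)$,
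$$D(x,z)\ge D(x,z^+)\ge U(x/2)-\tfrac12U(x)-\tfrac12U^+(z)\ge\big(2^{-\gamma}-\tfrac12\big)U(x)-\tfrac12U^+(z).$$
For the remaining $x$, we have $U^+(x)\le U(2x_0)+U^+(z)$.

(2) There are $p>1$ and $x_0<0$ such that $|U(x)|/|x|^p$ is nondecreasing in $|x|$ for $x\le x_0$. Define $\eta$ by $\eta^{p-1}=\frac12$, and put $\delta=1-1/\lambda$ and $\theta=\delta\eta$.

It suffices to treat $x\le x_0/\eta$. For such $x$, $U^-(\eta x)\le\frac\eta2U^-(x)$. If $z>0$, then $D(x,z)\ge D(x,0)$, so we may also assume $z\le0$. Then
$$\theta x+(1-\theta)z\ge\delta(\eta x)+\lambda^{-1}(\lambda z).$$
Monotonicity and concavity give
$$U(\theta x+(1-\theta)z)\ge-\tfrac\theta2U^-(x)-U^-(\lambda z).$$
By Lemma 4(2), $2D(x,z)\ge\frac\theta2U^-(x)-U^-(\lambda z)$.

(3) It suffices to treat the case $\ell:=U^-(x)\ge4K\max(\ell_0,U^-(z))$. The function $U$ is continuous, and strictly increasing where it is negative. So there are points $x<w_1<w_2<w_3\le z$ with
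$$U(w_1)=-\frac\ell2,\qquad U(w_2)=-\frac\ell{2K},\qquad U(w_3)=-\frac\ell{4K}.$$
Put $s=U'(w_1)$. Then $U'\ge s$ on $[x,w_1]$, and (A∗) gives $U'\le s/2$ on $[w_2,w_3]$.

Let $\sigma$ be the slope of the chord of $U$ over $[x,z]$, and let $h\ge0$ be $U$ minus this chord. If $\sigma\le3s/4$, then
$$h(w_1)=\int_x^{w_1}(U'-\sigma)\ge\frac14\int_x^{w_1}U'=\frac\ell8 .$$
If $\sigma>3s/4$, then
$$h(w_2)\ge h(w_2)-h(w_3)=\int_{w_2}^{w_3}(\sigma-U')\ge\frac12\int_{w_2}^{w_3}U'=\frac\ell{8K}.$$
In both cases Lemma 4(2) gives $\ell\le16K\,D(x,z)$. ∎

## 6. Proofs of existence

**Linear utility.** Let $\mathcal V$ be either space, and suppose the corresponding value is finite. If $\phi$ and $\psi$ have finite objective values, then the objective at $\phi+s(\psi-\phi)$ is an affine function of $s\in\mathbb R$. It is bounded above, hence constant. So every strategy with a finite objective value is optimal.

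**Theorems B(1) and C(1).** Take a maximizing sequence $(\phi^n)$, and write $X_n=X(\phi^n)$, with $U(X_n)\in L^1$. By (1), $\sup_nED(X_n,X_1)<\infty$.

Under (A+), Lemma 5(1) with $z=X_1$ bounds $EU^+(X_n)$. Since $EU(X_n)$ converges to a finite limit, $EU^-(X_n)$ is bounded too.

Under (A∗), Lemma 5(3) with $z=X_1$ bounds $EU^-(X_n)$ directly.

Under (A−), suppose $EU^-(\lambda e)<\infty$. Then $EU^-(e)<\infty$, and $u(e)<\infty$ gives $U(e)\in L^1$. So (1) with $\psi=0$ bounds $ED(X_n,e)$. Lemma 5(2) with $z=e$ then bounds $EU^-(X_n)$.

In each case Proposition 3 gives an optimizer. ∎

**Theorem A(1).** First let $U$ be bounded above. Nonnegative elements of $\mathcal L$ are integrable by Lemma 1. So $U(X(\phi))\in\mathcal L$ implies $U(X(\phi))\in L^1$, and the two optimization problems coincide. Theorem C(1) applies.

Now let $U$ be nonlinear and unbounded above. If it had asymptotes at both ends, their slopes would satisfy $0<a<b$, and $U$ would be a wedge. So $U$ lacks an asymptote at one end.

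For $n\ge1$ choose $\phi^n$ such that $X_n=X(\phi^n)$ satisfies $U(X_n)\in\mathcal L$ and $\mathcal EU(X_n)\ge\bar u(e)-2^{-n}$. By (1), $ED(X_n,X_m)\le2^{-n}$ for $n\le m$. Fatou's lemma gives
$$\liminf_{m\to\infty}\sum_{n\le m}D(X_n,X_m)<\infty\quad\text{a.s.}$$
Thus, for almost every $\omega$, there are $\Lambda<\infty$ and infinitely many $m$ such that
$$D(X_n,X_m)\le\Lambda\quad\text{for all }n\le m.\tag{2}$$

Fix such an $\omega$, and suppose there is no asymptote at $+\infty$. By Lemma 4(3), for every $r$ there is $R(r)>r$ with $D(r,R(r))>\Lambda$. By Lemma 4(1),
$$x\le r\ \text{ and }\ D(x,y)\le\Lambda\quad\Longrightarrow\quad y<R(r).$$
For $m$ as in (2), this gives first $X_m<R(X_1)$, and then $X_n<R(R(X_1))$ for all $n\le m$. Since $m$ can be arbitrarily large, $\sup_nX_n<\infty$ a.s. If instead there is no asymptote at $-\infty$, the symmetric argument gives $\inf_nX_n>-\infty$ a.s.

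In either case Lemma 2 supplies strategies $\psi^n\to\psi$. By concavity, $(\psi^n)$ is maximizing. Theorem D with $\mathcal V=\mathcal L$ gives $J_{\mathcal L}(U(X(\psi)))\ge\bar u(e)$. ∎

## 7. Proofs of necessity

### 7.1. Proof of Theorem A(2)

Let $U$ be a wedge with slopes $0<a<b$. Then $U-W$ is bounded, where $W(x)=ax^+-bx^-$.

Take $T=1$, trivial $\mathcal F_0$, $S_0=0$ and $S_1=Y$. Let $Y$ have density $b/(a+b)$ on $(0,1)$ and $a/(a+b)$ on $(-1,0)$. Then (NA) holds, $\mathcal L=L^1$, and $EW(\xi Y)=0$ for $\xi\ge0$.

Fix $c$. Since $W$ is Lipschitz, the concave function $g(\xi)=EU(c+\xi Y)$ is bounded on $[0,\infty)$. Hence it is nondecreasing on $\mathbb R$ and bounded above. So $u(c)$ is finite for every $c$, and (B) holds.

If $u(c)$ is attained, then $g$ is constant on $[\xi_0,\infty)$ for some $\xi_0>0$. Hence $ED(c+\xi_0Y,c+k\xi_0Y)=0$ for every integer $k\ge1$. So for almost every $y\in(-1,1)$, $U$ is affine on the half-line $\{c+\xi y:\xi\ge\xi_0\}$.

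Letting $y\to0$ from both sides shows that $U$ is affine on $(-\infty,c]$ and on $[c,\infty)$. As $U$ is not linear, this is possible for at most one $c$. ∎

### 7.2. Proof of Theorems B(2) and C(2)

Wedges are covered by §7.1. So assume that $U$ is nonlinear, is not a wedge, and fails (A+). In particular $U$ is unbounded above and $U'>0$ everywhere. For B(2) we also assume that (A−) fails, and for C(2) that (A∗) fails.

We construct a market in which the only candidate optimizer has non-integrable utility. For an abstract integrand, this mechanism appears in [P, Example 1].

**Step 1. Nearly linear gains.** Concavity gives $xU'(x)\le U(x)$. Since (A+) fails, there are $a_n>0$ with $a_n\to\infty$ such that $\alpha_n:=a_nU'(a_n)$ satisfies
$$\alpha_n/U(a_n)\to1,\qquad\alpha_n\to\infty.\tag{3}$$

**Step 2. Nearly linear losses.** We find $x_n<z_n\le0$ such that $\beta_n:=(z_n-x_n)U'(x_n)$ satisfies
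$$U(x_n)\to-\infty,\qquad U(z_n)/U(x_n)\to0,\qquad\beta_n/|U(x_n)|\to1.\tag{4}$$

Suppose (A−) fails. Since $xU'(x)/U(x)\ge1$ for $x<0$, we may take $z_n=0$ and a sequence $x_n\to-\infty$ along which this ratio tends to $1$.

Suppose (A∗) fails. For each $n\ge2$ there are $x,z$ with
$$U(z)\le-1,\qquad U(x)\le n^nU(z),\qquad U'(x)<2U'(z).$$
Define $w_i$ by $U(w_i)=n^iU(z)$ for $0\le i\le n$. Then $U'(w_n)\le U'(x)<2U'(w_0)$. So $U'(w_{i+1})\le2^{1/n}U'(w_i)$ for some $i<n$. Put $x_n=w_{i+1}$ and $z_n=w_i$. Then $U(x_n)=nU(z_n)\le-n$, and concavity gives
$$2^{-1/n}\beta_n\le U(z_n)-U(x_n)=\big(1-\tfrac1n\big)|U(x_n)|\le\beta_n .$$
This proves (4).

**Step 3. Bets with large losses and small value.** Put
$$p_n=\frac{\beta_n}{\alpha_n+\beta_n},\qquad q_n=1-p_n,\qquad m_n=p_n\alpha_n=q_n\beta_n .$$
Then $m_n\ge\frac12\min(\alpha_n,\beta_n)\to\infty$. Define
$$g_n(\xi)=p_nU(\xi a_n)+q_nU\big(z_n+\xi(x_n-z_n)\big).$$
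The supporting lines of $U$ at $a_n$ and $x_n$ give
$$g_n(\xi)\le g_n(1)+(\xi-1)(p_n\alpha_n-q_n\beta_n)=g_n(1).$$

By (3) and (4), both $p_nU(a_n)/m_n$ and $q_n|U(x_n)|/m_n$ tend to $1$, and $q_n|U(z_n)|/m_n\to0$. Hence $1+|g_n(0)|+|g_n(1)|=o(m_n)$. Pass to a subsequence, reindexed by $n\ge1$, along which this quantity is at most $2^{-n}m_n$. Then $\sum_n1/m_n<\infty$. Let $(\pi_n)$ be the probability weights proportional to $1/m_n$. We have
$$\sum_n\pi_n\big(|g_n(0)|+|g_n(1)|\big)<\infty,\qquad\sum_n\pi_nq_n|U(x_n)|=\infty.\tag{5}$$

**Step 4. A bet that breaks ties.** Let $a=U'(+\infty)$ and $b=U'(-\infty)$, so that $0\le a<b\le\infty$. For $s\in(a,b)$, the function $U(x)-sx$ attains its maximum. The maximizer is unique unless $s$ is one of the countably many slopes of affine pieces of $U$.

Suppose the maximizer were $0$ for all the remaining $s$. Then $U(x)\le sx$ for all $x$ and a dense set of $s\in(a,b)$. Since $a\le U'\le b$, this forces $b<\infty$ and $U(x)=ax^+-bx^-$. As $U$ is unbounded above, it would be a wedge, contrary to assumption.

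So for some $s>0$, the function $U(x)-sx$ has a unique maximizer $r\ne0$. Choose $\rho\in(0,1)$ with $\rho s=(1-\rho)U'(-r)$. The supporting lines at $r$ and $-r$ show that
$$g(\xi)=\rho U(\xi r)+(1-\rho)U(-\xi r)$$
has its unique maximum at $\xi=1$. The same is then true of $h_n=(g_n+g)/2$.

**Step 5. The market.** Let $\Omega=\mathbb N\times\{1,2,3,4\}$ and $T=2$. Let $\mathcal F_0$ be trivial, let $\mathcal F_1$ reveal the first coordinate, and let $\mathcal F_2$ reveal both. The first coordinate equals $n$ with probability $\pi_n$. Given $n$, the four outcomes are as follows.

| Conditional probability | $Y$ | $e$ |
|---|---|---|
| $p_n/2$ | $a_n$ | $0$ |
| $q_n/2$ | $x_n-z_n$ | $z_n$ |
| $\rho/2$ | $r$ | $0$ |
| $(1-\rho)/2$ | $-r$ | $0$ |

Put $S_0=S_1=0$. On the $n$th atom of $\mathcal F_1$, let $S_2$ be $Y$ divided by the maximum of $|Y|$ on that atom. Since $Y$ takes both signs on every atom, (NA) holds and the market is elementary.

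The attainable wealths are exactly the variables $X$ equal to $e+\xi_nY$ on the $n$th atom, for an arbitrary real sequence $(\xi_n)$. The conditional expected utility on that atom is $h_n(\xi_n)$.

By (5), the series $w=\sum_n\pi_nh_n(1)$ converges absolutely. If $EU^-(X)<\infty$, then
$$EU(X)=\sum_n\pi_nh_n(\xi_n)\le w,$$
with equality only if $\xi_n=1$ for all $n$. By (5), the strategies $\xi_n=1_{\{n\le k\}}$ have integrable utility, and their values tend to $w$ as $k\to\infty$. So $u(e)=w$.

For $\xi_n\equiv1$, however,
$$EU^-(X)\ge\tfrac12\sum_n\pi_nq_n|U(x_n)|=\infty .$$
Hence $u(e)$ is finite and not attained. This proves C(2).

When (A−) fails we took $z_n=0$, so $e=0$. It remains to check (B) in this case. On the $n$th atom, concavity gives
$$E[U(x+\xi Y)\mid\mathcal F_1]+U(-x)\le2h_n(\xi/2)\le2h_n(1).$$
Therefore $U(x)\le U_1(x)\le2h_n(1)-U(-x)$ on that atom. So $U_1(x)$ is integrable, and $U_0(x)=EU_1(x)$ is finite for every $x$. This proves B(2). ∎

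The truncated strategies in Step 5 converge pointwise to $\xi\equiv1$. So when $\mathcal V=L^1$, the functional $J_{\mathcal L}$ on the right side of Theorem D cannot be replaced by $J_{L^1}$.
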